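\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{assumption}[Thm]{Assumption}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\data}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
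\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}

\title{Sharp Mixing Rates for Metropolis-Adjusted Hamiltonian Monte Carlo\\ in Infinite-Dimensional Inverse Problems with Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of the Metropolis-adjusted, preconditioned Hamiltonian Monte Carlo (HMC) algorithm of \cite{BPSS} depends on the noise level $\sigma$ of a nonlinear Bayesian inverse problem. The prior is a Gaussian measure on an infinite-dimensional Hilbert space, and there are finitely many observations. We treat every nonconstant real analytic forward map and almost every ground truth. From a warm start, $O(\sigma^{-1})$ gradient evaluations bring the chain to equilibrium on each connected component of the manifold near which the posterior concentrates. No convexity, dissipativity or global derivative bound is assumed. The order $\sigma^{-1}$ is sharp for step sizes below a small multiple of $\sigma$. By contrast, HMC with short trajectories needs order $\sigma^{-2}$ transitions, and so does the preconditioned Crank--Nicolson algorithm at any step size once the manifold has codimension at least two. Under a Poincar\'e inequality and growth conditions we obtain a dimension-free bound which is polylogarithmic in the accuracy, also when the chain is annealed from the prior. The main result covers the recovery of a divergence free flow from point observations of a passive scalar.
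\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Markov chain Monte Carlo method for a PDE inverse problem faces two difficulties. The unknown is a function, so the method has to survive mesh refinement. Moreover, accurate data confine the posterior to a thin layer around the curved manifold of functions which explain those data. The first difficulty led to algorithms defined directly on a Hilbert space, such as the preconditioned Crank--Nicolson (pCN) method analyzed in \cite{HSV} and the version of Hamiltonian Monte Carlo (HMC) \cite{DKPR} introduced in \cite{BPSS}. The second is a principal reason to prefer HMC. If the layer has width $\sigma$, a diffusive method should need $\sigma^{-2}$ steps to travel along it, whereas a Hamiltonian trajectory should need $\sigma^{-1}$. This prediction is stated, on heuristic and numerical grounds, in \cite[Section 2]{AGT}. For random walk Metropolis near a linear subspace, a diffusion limit is derived in \cite{BRTP}.

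Dimension-free mixing rates for Hilbert space HMC were obtained by Glatt-Holtz and Mondaini \cite{GM} and by Bou-Rabee and Eberle \cite{BE}. These results concern the exact flow, and they require a globally Lipschitz gradient and a short integration time. In an inverse problem the last condition forces the time to be $O(\sigma)$, and we show below that the advantage of HMC is then lost. The closing section of \cite{GM} asks for an analysis of the discretized algorithm with its Metropolis step, and for one which uses only local bounds on the potential. It also conjectures that the restriction on the integration time is far from optimal in many problems of interest.

Long trajectories have since been understood in finite dimensions under curvature conditions. For the exact dynamics, \cite{LW,EL} give relaxation times of order $(1+\kappa_-)^{1/2}$ when the Poincar\'e constant is fixed and the Hessian is bounded below by $-\kappa_-$. For Metropolis-adjusted schemes, square-root dependence on the condition number was recently proved in \cite{B1,B2,Ob}. These three works assume convexity, and their bounds grow with the dimension. The bound of \cite{CGJ} needs no convexity, but it is linear in the condition number, which is of order $\sigma^{-2}$ here. None of these results yields the predicted scaling near a curved manifold. There the Hessian has negative eigenvalues of order $\sigma^{-1}$ inside the layer itself, and of order $\sigma^{-2}$ away from it.

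In this work we prove the $\sigma^{-1}$ law for the discretized and Metropolis-adjusted algorithm, directly in infinite dimensions and under local hypotheses only. This addresses the three questions from \cite{GM} together, in the small-noise regime. We are not aware of an earlier proof of this law for a curved manifold, even in finite dimensions.

\subsection{Overview of the Main Results}

Let $\HH$ be a separable Hilbert space with norm $|\cdot|$. Let $\mu_0=\mathcal N(0,\cC)$, where $\cC$ is symmetric, strictly positive and trace class. A forward map $G:\HH\to\RR^m$, data $\data\in\RR^m$ and a noise level $\sigma\in(0,1]$ define the posterior
\begin{equation}\label{eq:mu}
\mu(dq)=Z^{-1}e^{-U(q)}\mu_0(dq),\qquad U(q)=\frac{|G(q)-\data|^2}{2\sigma^2}.
\end{equation}
Write $\nabla U=\cC DU$. One step of size $h$ of the integrator from \cite{BPSS} is $\Psi=K\circ R_h\circ K$, where
\begin{equation}\label{eq:KR}
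K(q,v)=\big(q,\ v-\tfrac h2\nabla U(q)\big),\qquad R_s(q,v)=(q\cos s+v\sin s,\ v\cos s-q\sin s).
\end{equation}
The kernel $P_j$ draws $v\sim\mu_0$, proposes the position of $\Psi^j(q,v)$ and applies the Metropolis test. We randomize the number of steps and make the chain lazy:
\begin{equation}\label{eq:P}
P=\frac12 I+\frac1{2L}\sum_{j=1}^LP_j .
\end{equation}
Thus $n$ transitions cost order $nL$ gradient evaluations. A probability measure $\nu$ is called \emph{$M$-warm} if $\nu\le M\mu$.

The following is a special case of our main result, Theorem \ref{thm:main}.

\begin{Thm}\label{thm:intro}
Let $\dim\HH=\infty$, let $G$ be real analytic and nonconstant, and let $k$ be the maximal rank of $DG$. The following holds for $\mu_0$-almost every $q^\dagger$ and every $\xi\in\RR^m$, with $\data=G(q^\dagger)+\sigma\xi$. Suppose that the manifold
\[
\cS=\{q: G(q)=G(q^\dagger),\ \operatorname{rank}DG(q)=k\}
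\]
is connected.
\begin{itemize}
\item[(i)] For all $\eps>0$ and $M\ge1$ there are $c>0$ and $n_0\in\mathbb N$ such that, for all small $\sigma$, the choice $h=c\sigma$, $L=\lceil1/h\rceil$ gives
\[
\tv{\nu P^n-\mu}\le\eps\quad\text{for all $n\ge n_0$ and all $M$-warm $\nu$.}
\]
In particular, $O(\sigma^{-1})$ gradient evaluations suffice.
\item[(ii)] There are $\eps,c>0$ and $M\ge1$ such that, for all small $\sigma$, reaching accuracy $\eps$ from a suitable $M$-warm start requires:
\begin{itemize}
\item $nL\ge c\sigma^{-1}$ and $nL^2\ge c\sigma^{-2}$ for HMC, with any $h\le c\sigma$ and any $L$;
\item $n\ge c\sigma^{-\min\{k,2\}}$ for pCN, with any step size.
\end{itemize}
\end{itemize}
\end{Thm}

If $\cS$ is disconnected, its components may be separated by energy barriers of order $\sigma^{-2}$. Theorem \ref{thm:main} then gives the same bounds for equilibration within the components. It also shows that exact HMC with the integration times allowed in \cite{GM} needs order $\sigma^{-2}$ transitions.

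The constants in Theorem \ref{thm:intro} are not explicit, since nothing quantitative is assumed about $G$. Theorem \ref{thm:explicit} gives explicit rates under a Poincar\'e inequality, a moment bound and polynomial growth conditions, all with a constant $A$. The cost from an $M$-warm start is then
\[
\sigma^{-1}\big(A\log(M/\eps)\big)^{O(1)}
\]
in every finite or infinite dimension. If the hypotheses also hold at larger noise levels, annealing from the prior removes the need for a warm start.

\subsection*{Overview of the Proof}

A trajectory of unit duration crosses the layer about $\sigma^{-1}$ times, and we do not try to couple two such trajectories. We show instead that a function $f$ which changes little along trajectories is close to a function with small gradient. To do so, we test $f$ against the increments of $g(q,v)=v\cdot X(q)$, where $X$ solves a divergence equation. This device comes from hypocoercivity theory \cite{DMS,AAMN,CLW,EL}. It requires an $L^2$ bound on $DX$, which is where the curvature conditions in the literature enter.

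The main observation is that the indefinite part of the Hessian of $U$, although it is large, is a first derivative of $U$. Indeed, if $DG$ has a right inverse $\sB$, then
\[
\sigma^{-2}(G-\data)\cdot D^2G(X,X)=DU\big[\sB\,D^2G(X,X)\big].
\]
One integration by parts against $\mu$ removes $\sigma$ from this term. The step is analogous to the treatment of boundary curvature in $H^2$ estimates on smooth nonconvex domains \cite[Chapter 3]{Gr}.

Two further points arise from the discretization. First, the energy error has to stay small over $\sigma^{-1}$ steps, although the energy is infinite and gives no a priori control. We replace it by a finite, nearly conserved quantity, obtained by splitting the velocity into tangential and normal parts as in the theory of strong constraining forces \cite{RU,HL}. We combine this with the known telescoping form of the Verlet energy error, which is also used in \cite{B1,B2}. Second, with $h=c\sigma$ the numerical trajectory need not stay close to the exact one in phase space. We therefore run the test function argument on the numerical trajectory itself, using only volume preservation and the energy bound.

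The outcome is a local comparison between the Dirichlet forms of HMC and of the Langevin diffusion, Theorem \ref{thm:compare}. It leads to weak Poincar\'e inequalities for the chain, in the sense of \cite{ALPW}. That the Langevin diffusion itself relaxes uniformly in $\sigma$ near a manifold of minimizers is known in finite dimensions; see \cite{GHS}.

\subsection*{Organization of the Manuscript}

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:apriori} controls long numerical trajectories, Section \ref{sec:div} constructs the field $X$, and Section \ref{sec:compare} proves the comparison of Dirichlet forms. The main result is stated in full and proved in Section \ref{sec:main}. Section \ref{sec:explicit} gives the explicit rates, and Section \ref{sec:AD} treats the passive scalar problem. Section \ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

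\subsection{The Gaussian reference measure}

Let $e_i$ be an orthonormal eigenbasis of $\cC$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Let $\Pi_N$ be the projection onto $\HH_N=\operatorname{span}\{e_1,\dots,e_N\}$, and put $\Pi^N=I-\Pi_N$. The Cameron--Martin inner product and norm are written
\[
x\cdot x'=\langle\cC^{-1/2}x,\cC^{-1/2}x'\rangle,\qquad \|x\|=|\cC^{-1/2}x|.
\]
Thus $|x|\le\lambda_1^{1/2}\|x\|$, and $\nabla=\cC D$ is the gradient for this inner product. Single bars also denote Euclidean norms and operator norms relative to $|\cdot|$. A star denotes the adjoint for $\langle\cdot,\cdot\rangle$. We use the standard bound
\begin{equation}\label{eq:fernique}
\mu_0(|v|>r)\le 2\exp\big(-r^2/(4\Tr\cC)\big).
\end{equation}
On phase space we put $\fM=\mu\otimes\mu_0$. Functions of $q$ are also regarded as functions of $z=(q,v)$, and $\|\cdot\|_2$ is the norm of $L^2(\fM)$.

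\subsection{The Metropolis-adjusted chain}

Let $U:\HH\to[0,\infty)$ be any $C^1$ function and let $\mu\propto e^{-U}\mu_0$. The Hamiltonian $H=U(q)+\frac12\|q\|^2+\frac12\|v\|^2$ is almost surely infinite when $\dim\HH=\infty$. Its increments under the maps \eqref{eq:KR} are nevertheless well defined:
\begin{equation}\label{eq:Delta}
\Delta_K(z)=-\tfrac h2DU(q)v+\tfrac{h^2}8\|\nabla U(q)\|^2,\qquad \Delta_{R_s}=U\circ R_s-U.
\end{equation}
For a composition $\Theta$ of these maps and their inverses, $\Delta_\Theta$ denotes the sum of the successive increments. In finite dimensions $\Delta_\Theta=H\circ\Theta-H$. The Cameron--Martin theorem and the rotation invariance of $\mu_0\otimes\mu_0$ give
\begin{equation}\label{eq:cov}
\int(\psi\circ\Theta)\,e^{-\Delta_\Theta}\,d\fM=\int\psi\,d\fM .
\end{equation}

The kernel $P_j$ accepts its proposal with probability $1\wedge e^{-\Delta_{\Psi^j}}$. The flip $v\mapsto-v$ conjugates $K$ and $R_s$ to their inverses. Together with \eqref{eq:cov}, this makes $P_j$ reversible for $\mu$; see \cite{BPSS,GKM}. The Dirichlet forms of $P_j$ and $P$ are
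\begin{equation}\label{eq:E}
\cE_j(f)=\frac12\int(f\circ\Psi^j-f)^2\big(1\wedge e^{-\Delta_{\Psi^j}}\big)\,d\fM,\qquad
\cE(f)=\int f\,(f-Pf)\,d\mu=\frac1{2L}\sum_{j=1}^L\cE_j(f).
\end{equation}
The operator $P$ is self-adjoint on $L^2(\mu)$, with spectrum in $[0,1]$. If $\nu$ has density $f$ with respect to $\mu$, then $\nu P^n$ has density $P^nf$.

\subsection{Local conditions on the potential}

Sections \ref{sec:apriori}--\ref{sec:compare} use only the following hypothesis, which concerns a single ball.

\begin{assumption}\label{ass}
Let $\Lambda\ge2$, $\Tr\cC\le\Lambda$ and $0<\sigma\le1$, and let $U:\HH\to[0,\infty)$ be $C^1$. Let $W=B(q_*,\rho)$ be an open ball with $q_*\in\bigcup_N\HH_N$, and put $W_j=B(q_*,\rho+j/\Lambda)$. On $W_5$ we have
\[
U=\sigma^{-2}\varphi\circ F,
\]
where $F:W_5\to\RR^k$ is $C^3$, $k\le\Lambda$, and $\varphi$ is $C^3$ near $F(W_5)$. At each $q\in W_5$, with $\varphi$ and its derivatives evaluated at $F(q)$,
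\begin{gather*}
|q|\le\Lambda,\qquad |D^jF|\le\Lambda,\qquad |D^j\varphi|\le\Lambda\qquad(j=1,2,3),\\
\Sigma:=DF\,\cC\,DF^*\ge\Lambda^{-1},\qquad D^2\varphi\ge\Lambda^{-1},\qquad |D\varphi|^2\le\Lambda\varphi .
\end{gather*}
\end{assumption}

The model case is $F=G$ and $\varphi(\zeta)=\frac12|\zeta-\data|^2$. The assumption remains valid, with the same $W$, when $\Lambda$ is increased. We write
\[
x\lesssim y\quad\text{if}\quad x\le\Lambda^ay\ \text{ for an absolute constant $a$.}
\]
In particular, the implied factor depends on neither $\sigma$ nor $\dim\HH$.

On $W_5$ define $\sB=\cC\,DF^*\Sigma^{-1}$ and $\sP=\sB\,DF$. Then $\sB$ is a right inverse of $DF$, and $\sP$ projects onto the directions normal to the level sets of $F$. Since $DU=\sigma^{-2}D\varphi\,DF$, we have
\begin{equation}\label{eq:proj}
\sP\nabla U=\nabla U,\qquad DU\,\sP=DU,\qquad \|\sP v\|^2=\langle\Sigma^{-1}DFv,DFv\rangle,\qquad |DU|\lesssim\sigma^{-1}U^{1/2}.
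\end{equation}

\section{A Priori Bounds for the Numerical Dynamics}\label{sec:apriori}

A \emph{segment} is a composition of consecutive maps from the periodic list $\dots,K,R_h,K,K,R_h,K,\dots$, where a rotation at either end may be shortened. Its \emph{duration} is the sum of its rotation angles. Put
\[
b(q,v)=1+|v|^2+U(q).
\]

\begin{Prop}\label{prop:apriori}
Impose Assumption \ref{ass}. There is an absolute constant $a_0$ such that the following holds with $t_0=\Lambda^{-a_0}$. Let $h\le t_0\sigma$ and let $z=(q,v)$ with $q\in W_4$. Let $\Theta$ be a segment, or the inverse of a segment, of duration $t\le t_0\,b(z)^{-1/2}$. Then $(q',v')=\Theta z$ satisfies
\begin{equation}\label{eq:apriori}
|q'-q|\le\frac1{2\Lambda},\qquad |q'-q|\lesssim t\,b(z)^{1/2},\qquad b(\Theta z)\lesssim b(z),\qquad |\Delta_\Theta(z)|\lesssim\frac h\sigma\,b(z).
\end{equation}
\end{Prop}

\begin{proof}
The velocity flip conjugates the inverse of a segment to a segment, so it is enough to treat segments. On $W_5\times\HH$ consider
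\[
w(q,v)=1+|v-\sP(q)v|^2+\tfrac12\|\sP(q)v\|^2+U(q).
\]
By \eqref{eq:proj} we have $b\lesssim w\lesssim b$. Also by \eqref{eq:proj}, a kick $K$ leaves $v-\sP v$ unchanged and changes $\frac12\|\sP v\|^2$ by exactly $\Delta_K$. Hence
\begin{equation}\label{eq:kick}
w\circ K-w=\Delta_K,\qquad |\Delta_K|\lesssim(h/\sigma)\,b .
\end{equation}
The function $w-U-1$ is a quadratic form in $v$. This form and its derivative in $q$ have norm $\lesssim1$. Along a rotation $\dot q=v$ and $|\dot v|=|q|\le\Lambda$, so that
\begin{equation}\label{eq:rot}
\Big|\frac d{ds}(w-U)\Big|\lesssim b^{3/2},\qquad \Big|\frac{dU}{ds}\Big|\lesssim\sigma^{-1}b,\qquad \Big|\frac{d^3U}{ds^3}\Big|\lesssim\sigma^{-2}b^{3/2}.
\end{equation}

Write $b_0=b(z)$ and $w_0=w(z)$. Suppose that, throughout an initial portion $\Theta'$ of the segment, the position stays in $W_5$ and $w\le2w_0$. Then $b\lesssim b_0$ on this portion, and the position moves by $\lesssim tb_0^{1/2}$.

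Consider one complete step $\Psi$ of $\Theta'$, and let $(q_s,v_s)$, $0\le s\le h$, be its rotation. By \eqref{eq:Delta}, the energy increment of this step is
\[
\Big[U(q_h)-U(q_0)-\tfrac h2\big(DU(q_0)v_0+DU(q_h)v_h\big)\Big]+\tfrac{h^2}8\big(\|\nabla U(q_h)\|^2-\|\nabla U(q_0)\|^2\big).
\]
The bracket is the error of the trapezoidal rule for $\int_0^h\frac d{ds}U(q_s)\,ds$. By \eqref{eq:rot} its modulus is $\lesssim h^3\sigma^{-2}b_0^{3/2}$. There are at most $t/h$ complete steps and $tb_0^{1/2}\le1$, so the brackets contribute $\lesssim(h/\sigma)^2b_0$ in total. The remaining terms telescope, and by \eqref{eq:proj} they also contribute $\lesssim(h/\sigma)^2b_0$. Apart from its complete steps, $\Theta'$ contains at most four maps, each with increment $\lesssim(h/\sigma)b_0$. Therefore $|\Delta_{\Theta'}(z)|\lesssim(h/\sigma)b_0$. With \eqref{eq:kick} and \eqref{eq:rot} this gives
\[
|w(\Theta'z)-w_0|\lesssim|\Delta_{\Theta'}(z)|+tb_0^{3/2}\lesssim t_0w_0 .
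\]

None of the implied exponents depends on $a_0$. For $a_0$ large, the position has thus moved by at most $1/(2\Lambda)$, we have $w\le\frac54w_0$, and one more kick changes $w$ by at most $\frac14w_0$. Since rotations are continuous in time, the supposition persists along the whole segment. The bounds \eqref{eq:apriori} follow.
\end{proof}

\section{Divergence Structure}\label{sec:div}

In this section $\dim\HH<\infty$. Transposes and Hilbert--Schmidt norms refer to the Cameron--Martin inner product. The measure $\mu$ has Lebesgue density proportional to $e^{-V}$, where $V=U+\frac12\|q\|^2$. We put $\dv_\mu X=\dv X-\nabla V\cdot X$. The following estimate takes the place of a lower bound on the Hessian.

\begin{Prop}\label{prop:divcurl}
Impose Assumption \ref{ass}. Every $H^1$ vector field $X$ with compact support in $W_5$ satisfies
\[
\int\big(\hs{DX}^2+\sigma^{-2}|DF\,X|^2\big)\,d\mu\lesssim\int\big((\dv_\mu X)^2+\hs{DX-DX^{\mathsf T}}^2+\|X\|^2\big)\,d\mu .
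\]
\end{Prop}

\begin{proof}
By density we may take $X$ smooth. Two integrations by parts give the Bochner identity
\begin{equation}\label{eq:bochner}
\int(\dv_\mu X)^2d\mu=\int\big(\Tr[(DX)^2]+\|X\|^2+D^2U(X,X)\big)\,d\mu ,
\end{equation}
where $\Tr[(DX)^2]=\hs{DX}^2-\frac12\hs{DX-DX^{\mathsf T}}^2$. Set $Y=\sB\,D^2F(X,X)$. Since $DF\,\sB=I$,
\begin{equation}\label{eq:hess}
\begin{split}
D^2U(X,X)&=\sigma^{-2}D^2\varphi(DF\,X,DF\,X)+\sigma^{-2}D\varphi\big[D^2F(X,X)\big]\\
&\ge\Lambda^{-1}\sigma^{-2}|DF\,X|^2+DU[Y].
\end{split}
\end{equation}
The field $Y$ is $C^1$ with compact support, so $\int\dv_\mu Y\,d\mu=0$. In other words,
\[
\int DU[Y]\,d\mu=\int(\dv Y-q\cdot Y)\,d\mu .
\]

The columns of $\sB$ have the form $\sB_i=\cC\beta_i$, with $|\beta_i|+|D\beta_i|\lesssim1$. Hence
\[
|\dv\sB_i|=|\Tr(\cC\,D\beta_i)|\le(\Tr\cC)\,|D\beta_i|\lesssim1,\qquad |q\cdot\sB_i|=|\langle q,\beta_i\rangle|\lesssim1,\qquad \|\sB_i\|\lesssim1 .
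\]
The product rule gives
\[
\dv Y-q\cdot Y=\sum_{i=1}^k\Big[(\dv\sB_i-q\cdot\sB_i)\,D^2F_i(X,X)+D^3F_i(\sB_i,X,X)+2D^2F_i(DX\,\sB_i,X)\Big],
\]
and the modulus of this expression is $\lesssim\|X\|^2+\hs{DX}\|X\|$. By Young's inequality, for an absolute $a$,
\[
\Big|\int DU[Y]\,d\mu\Big|\le\frac12\int\hs{DX}^2d\mu+\Lambda^a\int\|X\|^2d\mu .
\]
Inserting this bound and \eqref{eq:hess} into \eqref{eq:bochner} completes the proof.
\end{proof}

\begin{Cor}\label{cor:X}
Impose Assumption \ref{ass} and let $f$ be measurable with $|f|\le1$. There are $u\in C^1(W_1)$ with $|u|\le1$, and an $H^1$ field $X$ vanishing outside $W_1$, such that $\cK:=-\int f\dv_\mu X\,d\mu$ satisfies
\begin{gather}
\int_W\big((f-u)^2+\|\nabla u\|^2\big)\,d\mu\le\cK,\label{eq:Klow}\\
\int\big(\|X\|^2+\hs{DX}^2+\sigma^{-2}|DF\,X|^2+(\dv_\mu X)^2\big)\,d\mu\lesssim\cK.\label{eq:Kup}
\end{gather}
\end{Cor}

\begin{proof}
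Let $\chi=(1-\Lambda\dist(\cdot,W))_+$, so that $\{\chi>0\}=W_1$ and $\|\nabla\chi\|\lesssim1$. Let $u$ minimize
\[
\int_{W_1}\big((f-u)^2+\chi^2\|\nabla u\|^2\big)\,d\mu
\]
over the Hilbert space of those $u\in H^1_{\mathrm{loc}}(W_1)$ for which this integral is finite. Truncation shows that $|u|\le1$. Put $X=\chi^2\nabla u$, extended by zero.

Testing the Euler--Lagrange equation with smooth functions on $\HH$ gives $\dv_\mu X=(u-f)1_{W_1}$. Testing it with $u$ shows that $\cK$ equals the minimum value, which proves \eqref{eq:Klow}. The coefficient $\chi^2e^{-V}$ is positive and Lipschitz on $W_1$, and $u-f$ is bounded. Interior elliptic regularity therefore gives $u\in W^{2,p}_{\mathrm{loc}}(W_1)$ for all $p<\infty$, and hence $u\in C^1(W_1)$.

For $t>0$ put $\chi_t=(\chi-t)_+$ and $X_t=\chi_t^2\nabla u$. This is an $H^1$ field with compact support in $W_1$. Since the Hessian of $u$ is symmetric, $\hs{DX_t-DX_t^{\mathsf T}}\lesssim\chi\|\nabla u\|$. On $\{\chi>t\}$ we have
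\[
\dv_\mu X_t=(\chi_t/\chi)^2(u-f)+2t\,(\chi_t/\chi)\,\nabla\chi\cdot\nabla u ,
\]
so that $|\dv_\mu X_t|\lesssim|f-u|+\chi\|\nabla u\|$. By Proposition \ref{prop:divcurl}, the fields $X_t$ satisfy \eqref{eq:Kup} uniformly in $t$. They converge to $X$ in $L^2$ as $t\to0$. Weak compactness and lower semicontinuity now give $X\in H^1$ and \eqref{eq:Kup}.
\end{proof}

\section{Dirichlet Form Bounds for the Markovian Dynamics}\label{sec:compare}

We now combine the two previous sections. The dimension of $\HH$ may again be finite or infinite.

\begin{Thm}\label{thm:compare}
There is an absolute constant $a$ with the following property. Impose Assumption \ref{ass}, let $h\le\Lambda^{-a}\sigma$ and $L=\lceil1/h\rceil$, and put
\[
\delta=\mu(U>\Lambda)+\mu_0(|v|>\Lambda).
\]
For every measurable $f$ with $|f|\le1$ there is $u\in C^1(W)$, with $|u|\le1$ and bounded derivative, such that
\begin{equation}\label{eq:compare}
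\int_W\big((f-u)^2+\|\nabla u\|^2\big)\,d\mu\le\Lambda^a\Big(\cE(f)+\frac{h^2}{\sigma^2}\|f\|_2^2+\delta\Big).
\end{equation}
\end{Thm}

\begin{proof}
In Steps 1--3 we suppose that $\dim\HH<\infty$. Put
\[
\cT=\{U(q)\le\Lambda,\ |v|\le\Lambda\},\qquad \cT_j=\cT\cap\{q\in W_j\}.
\]
Then $\fM(\cT^c)\le\delta$, and $b\le\Lambda^4$ on $\cT$. Call a segment \emph{short} if its duration is at most $t_1=t_0\Lambda^{-2}$, and let $\ell=\lfloor t_1/h\rfloor$. Note that $t_1$ does not depend on $\sigma$. For $a$ large we have $4\le\ell\le L\lesssim\ell$.

By Proposition \ref{prop:apriori} there are $\eta\lesssim h/\sigma$ and $\Lambda\le\Lambda'\lesssim1$ with the following property, where $\cU=\{U\le\Lambda'\}$. If $\Theta$ is a short segment or the inverse of one, and $j\le4$, then
\begin{equation}\label{eq:short}
\Theta(\cT_j)\subset\cU\cap\{q\in W_{j+1}\},\qquad |\Delta_\Theta|\le\eta\ \text{ on }\cT_4 .
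\end{equation}
For $a$ large, $\eta\le\frac12$. Then \eqref{eq:cov} gives
\begin{equation}\label{eq:quasi}
\int_{\cA}\psi\circ\Theta\,d\fM\le2\int_{\Theta(\cA)}\psi\,d\fM\qquad\text{for }\cA\subset\cT_4,\ \psi\ge0 .
\end{equation}

\medskip\noindent\emph{Step 1: increments of $f$.}
Put
\[
d_j=\int_{\cT_4}(f\circ\Psi^j-f)^2d\fM,\qquad \omega(\Theta)^2=\int_{\cT_2}(f\circ\Theta-f)^2d\fM .
\]
For $j\le\ell$ the acceptance probability on $\cT_4$ is at least $\frac12$. Thus $d_j\le4\cE_j(f)$, and
\begin{equation}\label{eq:dj}
\frac1\ell\sum_{j=0}^\ell d_j\lesssim\cE(f).
\end{equation}
We also need the increments at intermediate times. For $s=jh+r$, with $0\le j<\ell$ and $0<r<h$, let $\Theta_s=R_r\circ K\circ\Psi^j$. We claim that
\begin{equation}\label{eq:frac}
\omega(\Theta_s)^2\lesssim d_j+\cE(f)+\delta .
\end{equation}

For $1\le i<\ell$, write $f\circ\Psi-f=(f\circ\Psi^{i+1}-f)-(f\circ\Psi^i-f)\circ\Psi$. By \eqref{eq:short} and \eqref{eq:quasi},
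\[
\int_{\cT_3}(f\circ\Psi-f)^2d\fM\le2d_{i+1}+4(d_i+4\delta).
\]
Averaging over $i$ shows that the left side is $\lesssim\cE(f)+\delta$. Kicks do not move the position, so $f\circ R_h-f=(f\circ\Psi-f)\circ K^{-1}$. We apply \eqref{eq:quasi} to $K^{-1}$, discarding $\cT^c$ before and after the change of variables. This gives
\begin{equation}\label{eq:I}
\mathcal I:=\int_{\{q\in W_3\}}(f\circ R_h-f)^2d\fM\lesssim\cE(f)+\delta .
\end{equation}

Next let $\cA=K\circ\Psi^j(\cT_2)$. By \eqref{eq:quasi},
\[
\omega(\Theta_s)^2\le2d_j+4\int_\cA(f\circ R_r-f)^2d\fM .
\]
For $(q,v)\in\cA$, \eqref{eq:short} shows that both $q$ and $q'=q\cos r+v\sin r$ lie in $W_3$, and that $U(q')\le U(q)+1$. Introduce a third variable $v'$ and put
\[
q''=q\cos h+\big(\alpha v+\sqrt{1-\alpha^2}\,v'\big)\sin h,\qquad \alpha=\frac{\tan(r/2)}{\tan h}\in[0,1].
\]
This choice gives $\cos r\cos h+\alpha\sin r\sin h=\cos h$. Hence, if $(q,v,v')\sim\mu_0^{\otimes3}$, both $(q,q'')$ and $(q',q'')$ have the law of $(q,q\cos h+v\sin h)$. On $\cA$,
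\[
e^{-U(q)}\big(f(q')-f(q)\big)^2\le2e^{-U(q)}\big(f(q'')-f(q)\big)^2+2e^{1-U(q')}\big(f(q'')-f(q')\big)^2 .
\]
Integrating yields $\int_\cA(f\circ R_r-f)^2d\fM\le2(1+e)\mathcal I$. With \eqref{eq:I} this proves \eqref{eq:frac}.

\medskip\noindent\emph{Step 2: approximate stationarity.}
Let $\Theta$ be a short segment, and let $\psi\in L^2(\fM)$ vanish unless $q\in W_1$. We claim that
\begin{equation}\label{eq:transfer}
\Big|\int_{\cT_2}f\,(\psi\circ\Theta)\,d\fM-\int_\cU f\psi\,d\fM\Big|\le2\big(\omega(\Theta)+\eta\|f\|_2+\delta^{1/2}\big)\,\|\psi1_\cU\|_2 .
\end{equation}
First replace $f$ by $f\circ\Theta$ in the integral over $\cT_2$. By \eqref{eq:short} and \eqref{eq:quasi}, this costs at most $2\omega(\Theta)\|\psi1_\cU\|_2$. By \eqref{eq:cov} and \eqref{eq:short}, the resulting integral differs from $\int_{\Theta(\cT_2)}f\psi\,d\fM$ by at most $2\eta\|f\|_2\|\psi1_\cU\|_2$.

Finally, $\Theta^{-1}$ maps $\cT_1\setminus\Theta(\cT_2)$ into $\{q\in W_2\}\setminus\cT_2\subset\cT^c$. By \eqref{eq:quasi} the former set has measure at most $2\delta$, so $\fM(\{q\in W_1\}\setminus\Theta(\cT_2))\le3\delta$. Since $|f|\le1$, enlarging the domain from $\Theta(\cT_2)$ to $\cU$ costs at most $(3\delta)^{1/2}\|\psi1_\cU\|_2$. This proves \eqref{eq:transfer}.

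\medskip\noindent\emph{Step 3: the test function.}
Take $u$, $X$ and $\cK$ from Corollary \ref{cor:X}, and put
\[
g=v\cdot X,\qquad g_0=v\cdot(DX\,v)-q\cdot X,\qquad g_1=\nabla U\cdot X .
\]
For fixed $q$ and $v\sim\mu_0$, the variable $g_0-g_1$ has mean $\dv_\mu X$ and variance at most $2\hs{DX}^2$. On $\cU$ we have $|g_1|=\sigma^{-2}|D\varphi[DF\,X]|\lesssim\sigma^{-1}|DF\,X|$. Thus \eqref{eq:Kup} gives
\begin{equation}\label{eq:gnorm}
\|g\|_2+\|g_01_\cU\|_2+\|g_11_\cU\|_2\lesssim\cK^{1/2}.
\end{equation}
For smooth $X$ we have $\frac d{ds}\,g\circ R_s=g_0\circ R_s$ and $g\circ K=g-\frac h2g_1$. Therefore
\begin{equation}\label{eq:telescope}
g\circ\Psi^j-g=\int_0^{jh}g_0\circ\Theta_s\,ds-\frac h2\sum_{i=0}^{j-1}\big(g_1\circ\Psi^i+g_1\circ\Psi^{i+1}\big).
\end{equation}
Segments are volume preserving homeomorphisms, so mollification extends this identity, almost everywhere, to $X\in H^1$.

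By \eqref{eq:dj} we may choose $j\in[\ell/2,\ell]$ with $d_j\lesssim\cE(f)$. Then $(jh)^{-1}\lesssim1$. Multiply \eqref{eq:telescope} by $f/(jh)$, integrate over $\cT_2$, and apply \eqref{eq:transfer} to each term. The two main terms on the left cancel. The main terms on the right add up to
\[
\int_\cU f\,(g_0-g_1)\,d\fM=\int_\cU f\dv_\mu X\,d\mu .
\]
By \eqref{eq:dj}, \eqref{eq:frac} and the Cauchy--Schwarz inequality, the averages of $\omega(\Theta_s)$ over $s\le jh$ and of $\omega(\Psi^i)$ over $i\le j$ are $\lesssim(\cE(f)+\delta)^{1/2}$. With \eqref{eq:gnorm} we obtain
\[
\Big|\int_\cU f\dv_\mu X\,d\mu\Big|\lesssim\big(\cE(f)^{1/2}+\eta\|f\|_2+\delta^{1/2}\big)\cK^{1/2}.
\]
Since $\mu(\cU^c)\le\delta$, the corresponding integral over $\cU^c$ has modulus $\lesssim(\delta\cK)^{1/2}$. The two integrals add up to $-\cK$. Hence $\cK\lesssim\cE(f)+\eta^2\|f\|_2^2+\delta$, and \eqref{eq:Klow} gives \eqref{eq:compare}.

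\medskip\noindent\emph{Step 4: infinite dimensions.}
Since $\delta>0$, any error that can be made arbitrarily small is absorbed by increasing $a$ by one. The form $\cE$ is continuous on $L^2(\mu)$, so we may suppose that $f$ is continuous.

We have $DF\,\Pi_N\cC\,DF^*\ge\Lambda^{-1}-\lambda_{N+1}\Lambda^2$. For large $N$, the restriction of $U$ to $\HH_N$ therefore satisfies Assumption \ref{ass} with $2\Lambda$ and the ball $W\cap\HH_N$. Let $\mu^N$, $\cE^N$ and $\delta^N$ be the corresponding objects, and let $u_N$ be the function given by Steps 1--3 for $f|_{\HH_N}$.

Since $U$ and $DU$ are continuous, the trajectories in $\HH_N$ started at $(\Pi_Nq,\Pi_Nv)$ converge to those in $\HH$ started at $(q,v)$, and so do their energy errors. Bounded convergence and Fatou's lemma give
\[
\cE^N(f)\to\cE(f),\qquad \|f\|_{L^2(\mu^N)}\to\|f\|_2,\qquad \limsup_N\delta^N\le\delta,\qquad \|f\circ\Pi_N-f\|_2\to0 .
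\]
With respect to $\mu_0\circ\Pi_N^{-1}$, the measure $\mu\circ\Pi_N^{-1}$ has density $x\mapsto Z^{-1}\int e^{-U(x+\Pi^Nq)}\mu_0(dq)$. The function $U$ is nonnegative, and it is bounded and Lipschitz on $W_1$. So the ratio of this density to that of $\mu^N$ tends to $1$, uniformly on $W\cap\HH_N$. Finally, $\Pi_NW\subset W$ once $q_*\in\HH_N$. Thus $u=u_N\circ\Pi_N$ satisfies \eqref{eq:compare} for large $N$, with a larger absolute $a$.
\end{proof}

\section{Main Result}\label{sec:main}

We return to the posterior \eqref{eq:mu} and impose the following condition.

\begin{assumption}\label{ass:G}
The map $G:\HH\to\RR^m$ is $C^3$. There is an open set $\cR$ with $\mu_0(\cR)=1$ on which $DG$ has constant rank $k$, where $1\le k<\dim\HH$.
\end{assumption}

\begin{Lem}\label{lem:analytic}
If $\dim\HH=\infty$, every nonconstant real analytic $G$ satisfies Assumption \ref{ass:G}, with $\cR$ the set on which $DG$ has maximal rank.
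\end{Lem}

\begin{proof}
The set $\cR$ is open. Its complement lies in the zero set of a $k\times k$ minor $J$ of $DG$ which is analytic and not identically zero. Choose a ball $B(q_*,r)$ on which $J\ne0$, with $q_*\in\HH_{N_0}$. If $N\ge N_0$ and $|\Pi^Nq|<r$, the analytic function $x\mapsto J(x+\Pi^Nq)$ on $\HH_N$ does not vanish at $q_*$. Its zero set is therefore Lebesgue null. By Fubini's theorem, $\mu_0(J=0)\le\mu_0(|\Pi^Nq|\ge r)$, which tends to zero.
\end{proof}

Given $q^\dagger\in\cR$, put $y=G(q^\dagger)$ and $\cS=\{q\in\cR:G(q)=y\}$. This is a submanifold of codimension $k$. Let $\cS_i$ be its connected components, and define the disjoint open sets
\[
D_i=\{q:\dist(q,\cS_i)<\dist(q,\cS\setminus\cS_i)\}\supset\cS_i .
\]
We measure the distance to equilibrium within the components by
\[
d(\nu)=\inf\Big\{\big\|\nu-\textstyle\sum_ip_i\,\mu(\,\cdot\,|\,D_i)\big\|_{\mathrm{TV}}:\ p_i\ge0,\ \sum_ip_i=1\Big\}.
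\]
If $\cS$ is connected, then $D_1=\HH$ and $d(\nu)=\tv{\nu-\mu}$.

Recall that pCN with step $\beta\in(0,1]$ proposes $q'=\sqrt{1-\beta^2}\,q+\beta v$, with $v\sim\mu_0$, and accepts with probability $1\wedge e^{U(q)-U(q')}$.

\begin{Thm}\label{thm:main}
Impose Assumption \ref{ass:G}. The following holds for $\mu_0$-almost every $q^\dagger$ and every $\xi\in\RR^m$, with $\data=G(q^\dagger)+\sigma\xi$.
\begin{itemize}
\item[(i)] For all $\eps>0$ and $M\ge1$ there are $c,\sigma_0>0$ and $n_0\in\mathbb N$ such that
\[
d(\nu P^n)\le\eps
\]
whenever $\sigma\le\sigma_0$, $h\le c\sigma$, $L=\lceil1/h\rceil$, $n\ge n_0$ and $\nu$ is $M$-warm.
\item[(ii)] There are $c,\sigma_0>0$ and $M\ge1$, and for each $\sigma\le\sigma_0$ an $M$-warm $\nu$, such that $d(\nu Q^n)\ge c$ in each of the following cases:
\begin{itemize}
\item[(a)] $Q=P$ or $Q=P_L$, with $h\le c\sigma$ and any $L\ge1$, and $n(Lh)^2\le c$;
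\item[(b)] $Q$ is the pCN kernel with any step $\beta$, and $n\le c\,\sigma^{-\min\{k,2\}}$;
\item[(c)] the exact Hamiltonian flow is globally defined and preserves $\fM$, $Q$ is the exact HMC kernel with integration time $T$, and $nT^2\le c$.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{Rmk}
In case (a), mixing requires $n\ge1$ and $n(Lh)^2>c$, whence $nL\ge\sqrt n\,L>\sqrt c/h$. Together with Lemma \ref{lem:analytic}, this gives Theorem \ref{thm:intro}. Case (a) includes the Hilbert space Langevin algorithm, which is $P_1$. Regarding (c), the norm of $D^2U(q^\dagger)$ is of order $\sigma^{-2}$. The time restriction in the main theorem of \cite{GM} therefore forces $T=O(\sigma)$, and order $\sigma^{-2}$ transitions are then necessary.
\end{Rmk}

In the rest of this section, $c$ and $C$ denote positive constants which do not depend on $\sigma$, on the parameters of the algorithms, or on the functions $f$ and $u$.

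\subsection{The posterior near the manifold}

Fix $\bar q\in\cR$. Let $\pi$ be the orthogonal projection of $\RR^m$ onto the range of $DG(\bar q)$, which we identify with $\RR^k$, and put $F=\pi G$. Choose $k$ of the vectors $e_i$ such that $DF(\bar q)$ is invertible on their span $E$. Write $q=q_E+x$, with $x\in E^\perp$.

By the inverse function theorem, $q\mapsto(\zeta,x)=(F(q),x)$ is a $C^3$ diffeomorphism from a neighborhood $O\subset\cR$ of $\bar q$ onto a product of balls $B\times B'\subset\RR^k\times E^\perp$. Since $DG$ has rank $k$, in these coordinates $G$ does not depend on $x$. Thus $G=\iota\circ F$ on $O$, where $\iota$ is $C^3$ and $\pi\iota=\mathrm{id}$. We take the balls so small that these maps and the inverse diffeomorphism have bounded derivatives up to order three, and that $DF\,\cC\,DF^*\ge c$. We call such an $O$ a \emph{chart at $\bar q$}.

In the coordinates of a chart, $\mu_0$ has a density with respect to $d\zeta\,\mu_0^\perp(dx)$ which is bounded above and below, where $\mu_0^\perp$ is the law of $x$. Consequently
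\begin{align}
\mu_0\big(O\cap\{|G-y'|\le r\}\big)&\le Cr^k\qquad\text{for all }y'\in\RR^m,\ r>0,\label{eq:up}\\
\mu_0\big(O\cap\{|G-G(\bar q)|\le r\}\big)&\ge cr^k\qquad\text{for }0<r\le1 .\label{eq:low}
\end{align}

\begin{Lem}\label{lem:conc}
For $\mu_0$-almost every $q^\dagger$ and every $\xi$ the following hold.
\begin{itemize}
\item[(a)] $\int e^{U/2}d\mu\le C$ for all $\sigma\le1$.
\item[(b)] $\liminf_{\sigma\to0}\mu(O)>0$ for every open set $O$ which meets $\cS$.
\item[(c)] For each $\eps>0$ there is a compact $\Gamma\subset\cS$ such that $\limsup_{\sigma\to0}\mu(O^c)\le\eps$ for every open $O\supset\Gamma$.
\end{itemize}
\end{Lem}

\begin{proof}
For a Borel set $\cA$, let $\fm_\cA$ be the image of $1_\cA\mu_0$ under $G$. Put $\fm=\fm_\HH$ and $p_\cA=d\fm_\cA/d\fm$. The differentiation theorem for Radon measures on $\RR^m$ \cite[Chapter 2]{Ma} states that, for closed balls,
\begin{equation}\label{eq:besic}
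\lim_{r\to0}\frac{\fm_\cA(\bar B(y,r))}{\fm(\bar B(y,r))}=p_\cA(y)\qquad\text{for $\fm$-almost every }y .
\end{equation}
Cover $\cR$ by countably many charts $O_i$, and choose increasing compact sets $\Gamma_j\subset\cR$ with $\mu_0(\Gamma_j)\to1$. Almost every $q^\dagger$ has the following properties, where $y=G(q^\dagger)$:
\begin{itemize}
\item the limit \eqref{eq:besic} holds for all the sets $O_i$ and $\Gamma_j^c$;
\item $p_{\Gamma_j^c}(y)\to0$ as $j\to\infty$;
\item $q^\dagger\in O_i$ and $p_{O_i}(y)>0$ for some $i$.
\end{itemize}
Fix such a $q^\dagger$. By \eqref{eq:up} and \eqref{eq:besic}, $\fm(\bar B(y,r))\le Cr^k$ for all $r>0$. Since $U\ge|G-y|^2/(4\sigma^2)-|\xi|^2/2$, we have
\[
\int_\cA e^{-U/2}d\mu_0\le C\int_0^\infty\fm_\cA\big(\bar B(y,\sigma r)\big)\,re^{-r^2/8}\,dr .
\]
It follows, using dominated convergence for the second bound, that
\begin{equation}\label{eq:Zup}
\int e^{-U/2}d\mu_0\le C\sigma^k,\qquad \limsup_{\sigma\to0}\sigma^{-k}\int_{\Gamma_j^c}e^{-U}d\mu_0\le C\,p_{\Gamma_j^c}(y).
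\end{equation}
On the other hand, $U\le C$ on $\{|G-y|\le\sigma\}$. By \eqref{eq:low}, each chart $O$ at a point of $\cS$ therefore satisfies $\int_Oe^{-U}d\mu_0\ge c\sigma^k$. Hence $c\sigma^k\le Z\le C\sigma^k$, and (a) and (b) follow.

For (c), take $\Gamma=\Gamma_j\cap\{G=y\}$ with $j$ large. The mass of $\Gamma_j^c$ is controlled by \eqref{eq:Zup}. On the compact set $\Gamma_j\setminus O$ we have $|G-y|\ge c$, so its mass is at most $C\sigma^{-k}e^{-c/\sigma^2}$.
\end{proof}

\begin{Lem}\label{lem:local}
Every $\bar q\in\cS$ has arbitrarily small charts $O$ with the following property. There are a ball $W\supset O$ and constants $\Lambda_0$, $C$ such that, for all small $\sigma$, Assumption \ref{ass} holds for every $\Lambda\ge\Lambda_0$, and
\begin{equation}\label{eq:localP}
\inf_{\alpha\in\RR}\int_O(u-\alpha)^2d\mu\le C\int_O\|\nabla u\|^2d\mu
\end{equation}
for all $u\in C^1(W)$ with bounded derivative.
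\end{Lem}

\begin{proof}
On a chart $O'$ at $\bar q$ we have $U=\sigma^{-2}\varphi\circ F$, where $\varphi=\frac12|\iota-\data|^2$. Clearly $|D\varphi|^2\le C\varphi$. Since $\pi\iota=\mathrm{id}$, we have $D\iota^*D\iota\ge1$. Hence
\[
D^2\varphi=D\iota^*D\iota+\langle\iota-\data,D^2\iota\rangle\ge\tfrac12
\]
when $O'$ and $\sigma$ are small. Choose a ball $W\ni\bar q$ with center in $\bigcup_N\HH_N$ such that a larger concentric ball lies in $O'$. Then Assumption \ref{ass} holds for all large $\Lambda$.

Let $O\subset W$ be a smaller chart at $\bar q$, corresponding to $B\times B'$. Up to a density bounded above and below uniformly in $\sigma$, the measure $\mu(\cdot\,|\,O)$ is the product of the normalizations of
\[
1_B\,e^{-\varphi/\sigma^2}d\zeta\qquad\text{and}\qquad 1_{B'}\,\mu_0^\perp .
\]
We use two facts from \cite{BL}. Marginals of log-concave functions are log-concave. Moreover, a probability measure with a log-concave density relative to $\mathcal N(0,sI)$ has Poincar\'e constant at most $s$.

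The first factor thus has Poincar\'e constant at most $2\sigma^2\le2$. The finite-dimensional marginals of the second have constant at most $1$ for the Cameron--Martin gradient. This bound passes to the second factor itself: compose a test function with $x\mapsto\bar x+\Pi_N(x-\bar x)$, where $\bar x$ is the center of $B'$, and let $N\to\infty$. The product therefore has Poincar\'e constant at most $2$.

Finally, the inverse chart has the form $(\zeta,x)\mapsto q_E(\zeta,x)+x$, and $E$ is spanned by finitely many $e_i$. Its derivative is therefore bounded in the Cameron--Martin norms. The chain rule gives \eqref{eq:localP}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may suppose that $\eps<1$. Let $\eps_1=\eps^2/(5M^2)$, and take $\Gamma$ from Lemma \ref{lem:conc}(c) for $\eps_1$. The components $\cS_i$ are path connected and relatively open in $\cS$, so $\Gamma$ meets only finitely many of them.

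For each such $i$, cover $\Gamma\cap\cS_i$ by finitely many charts from Lemma \ref{lem:local} which lie in $D_i$. Add finitely many more along paths in $\cS_i$, so that any two charts are joined by a chain in which consecutive members share a point of $\cS$. Let $O^{(i)}\subset D_i$ be the union of these charts. For small $\sigma$, the complement of $\bigcup_iO^{(i)}$ has $\mu$-measure at most $2\eps_1$.

Let $0\le f\le1$. Let $\Lambda$ exceed all the constants $\Lambda_0$ involved, and let $h\le\Lambda^{-a}\sigma$. By Theorem \ref{thm:compare} and \eqref{eq:localP}, for each of our charts $O$ there is $\alpha_O\in[0,1]$ with
\[
\int_O(f-\alpha_O)^2d\mu\le C\varrho,\qquad \varrho:=\Lambda^a\big(\cE(f)+h^2/\sigma^2+\delta\big).
\]
If $O$ and $O'$ share a point of $\cS$, then $\mu(O\cap O')\ge c$ by Lemma \ref{lem:conc}(b), and so $(\alpha_O-\alpha_{O'})^2\le C\varrho$. Following the chains, we find $\alpha_i\in[0,1]$ with
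\begin{equation}\label{eq:piecewise}
\Big\|f-\sum_i\alpha_i1_{D_i}\Big\|_2^2\le C_1\Lambda^a\big(\cE(f)+h^2/\sigma^2+\delta\big)+2\eps_1 .
\end{equation}
Here $C_1$ does not depend on $\Lambda$.

By Lemma \ref{lem:conc}(a) and \eqref{eq:fernique}, $\delta\le Ce^{-c\Lambda}$ uniformly in $\sigma$. Fix $\Lambda$ such that $C_1\Lambda^a\delta\le\eps_1$. Then fix $c\le\Lambda^{-a}$ such that $C_1\Lambda^ac^2\le\eps_1$.

Now take $f=M^{-1}P^n(d\nu/d\mu)$. The spectral theorem gives
\[
\cE(f)\le\sup_{0\le x\le1}x^{2n}(1-x)\le\frac1{2n},
\]
so that $C_1\Lambda^a\cE(f)\le\eps_1$ for all $n$ beyond some $n_0$. By \eqref{eq:piecewise}, the density of $\nu P^n$ is within $M\sqrt{5\eps_1}=\eps$ of $M\sum_i\alpha_i1_{D_i}$ in $L^1(\mu)$. Normalizing the latter function at most doubles the $L^1$ distance. Hence $d(\nu P^n)\le\eps$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
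Let $\cS_1$ be the component of $q^\dagger$. Take a chart $O\subset D_1$ at $q^\dagger$ and a ball $W\supset O$ from Lemma \ref{lem:local}. Since $k<\dim\HH$, there is a closed ball $B_0\subset O$ centered at $q^\dagger$ which omits some point of $\cS_1$. Fix a $C^1$ Lipschitz function $f:\HH\to[0,1]$ which is supported in $B_0$ and equals $1$ near $q^\dagger$.

By Lemma \ref{lem:conc}(b), for small $\sigma$ we have $\int f\,d\mu\ge1/M$ and $\mu(D_1\setminus B_0)\ge c_0$, with $M$ and $c_0>0$ independent of $\sigma$. Let $\nu$ be the normalization of $f\mu$. It is $M$-warm and $\nu(B_0)=1$. Every mixture of the measures $\mu(\cdot\,|\,D_i)$ gives $B_0$ mass at most $1-c_0$. Thus $d(\nu)\ge c_0$.

Each kernel $Q$ in the statement is reversible; let $\cE_Q$ be its Dirichlet form. Since $(1-x^n)^2\le2n(1-x)$ on $[-1,1]$,
\[
\tv{\nu Q^n-\nu}\le M\|Q^nf-f\|_2\le M\big(2n\,\cE_Q(f)\big)^{1/2}.
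\]
It therefore suffices to bound $\cE_Q(f)$ by $C(Lh)^2$, $C\sigma^{\min\{k,2\}}$ and $CT^2$ in the three cases.

\smallskip\noindent\emph{Case (a).} A move contributes to $\cE_j(f)$ only if one of its endpoints lies in $B_0$. By reversibility,
\[
\cE_j(f)\le\int_{\{q\in B_0\}}(f\circ\Psi^j-f)^2d\fM .
\]
For $q\in B_0$ we have $|f\circ\Psi^j-f|\le Cjh\,b^{1/2}$. If $jh\le t_0b^{-1/2}$, this follows from Proposition \ref{prop:apriori} with $\Lambda=\Lambda_0$. Otherwise it follows from $0\le f\le1$. Lemma \ref{lem:conc}(a) gives $\int b\,d\fM\le C$, and hence $\cE_j(f)\le C(jh)^2$.

\smallskip\noindent\emph{Case (b).} By reversibility and the inequality $e^{-\max\{U(q),U(q')\}}\le e^{-U(q)/2}e^{-U(q')/2}$,
\[
\cE_Q(f)\le\int e^{U(q)/2}J(q)\,\mu(dq),\qquad J(q)=\int1_O(q')\big(f(q')-f(q)\big)^2e^{-U(q')/2}\,\mu_0(dv).
\]
For $q'\in O$ we have $|f(q')-f(q)|\le C\beta(1+|v|)$. This is trivial if $\beta\ge\frac12$. Otherwise it follows from $q=(q'-\beta v)/\sqrt{1-\beta^2}$ and the boundedness of $O$. In particular $J\le C\beta^2$.

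Now fix the component of $v$ in $E^\perp$. The law of $q'_E$, weighted by $1+|v_E|^2$, has Lebesgue density at most $C\beta^{-k}$. On $O$ we have $U\ge|\zeta-\pi\data|^2/(2\sigma^2)$, so changing variables from $q_E$ to $\zeta$ gives
\[
\int_E(1_Oe^{-U/2})(q_E+x)\,dq_E\le C\sigma^k\qquad\text{for every }x\in E^\perp .
\]
Hence $J\le C\beta^2\min\{1,(\sigma/\beta)^k\}\le C\sigma^{\min\{k,2\}}$, and Lemma \ref{lem:conc}(a) gives the claim.

\smallskip\noindent\emph{Case (c).} Along the exact flow, $f(q_T)-f(q_0)=\int_0^TDf(q_t)v_t\,dt$. The invariance of $\fM$ gives $\cE_Q(f)\le\frac12T^2\int\|\nabla f\|^2d\mu\le CT^2$.
\end{proof}

\section{Explicit Rates in Finite and Infinite Dimensions}\label{sec:explicit}

The constant in Theorem \ref{thm:compare} is polynomial in $\Lambda$. Under quantitative hypotheses this leads to high-accuracy bounds. They are uniform over any family of discretizations for which the hypotheses hold uniformly.

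\begin{Thm}\label{thm:explicit}
For each $p\ge0$ there is $\gamma=\gamma(p)$ with the following property. Let $\HH$ have finite or infinite dimension, let $\sigma\le1$, and let $A\ge\max\{2,m,\Tr\cC\}$. Suppose that $G$ is $C^3$ and that
\begin{equation}\label{eq:growth}
\sum_{j=1}^3|D^jG(q)|+\big|\big(DG(q)\,\cC\,DG(q)^*\big)^{-1}\big|\le A(1+|q|)^p\qquad\text{for all }q\in\HH .
\end{equation}
Suppose also that the posterior \eqref{eq:mu} satisfies
\begin{equation}\label{eq:PI}
\int e^{(|q|^2+U)/A}\,d\mu\le A,\qquad \Var_\mu(u)\le A\int\|\nabla u\|^2d\mu\quad\text{for all }u\in C^1_b(\HH).
\end{equation}
Let $0<\eps\le\frac14$.
\begin{itemize}
\item[(i)] Let $\nu$ be $M$-warm and put $n_*=(A\log(M/\eps))^\gamma$. If $h\le\sigma/n_*$, $L=\lceil1/h\rceil$ and $n\ge n_*$, then $\tv{\nu P^n-\mu}\le\eps$.
\item[(ii)] Suppose that \eqref{eq:PI} holds, with the same data, at all the noise levels $2^j\sigma\le1$, $j\ge0$. Start from a draw from $\mu_0$ and run the chains \eqref{eq:P} for these levels in decreasing order, with suitable parameters. Then
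\[
\sigma^{-1}\big(A\log(1/\eps)\big)^\gamma
\]
gradient evaluations suffice to obtain a law within $\eps$ of $\mu$ in total variation.
\end{itemize}
\end{Thm}

\begin{proof}
Below, $\gamma_1,\gamma_2,\dots$ depend only on $p$. By \eqref{eq:PI} there is a point at which $|q|^2+U\le A\log A$. With \eqref{eq:growth} and $\sigma\le1$, this gives
\begin{equation}\label{eq:resid}
|G(q)-\data|\le\big(A(1+|q|)\big)^{\gamma_1}\qquad\text{for all }q\in\HH .
\end{equation}

\smallskip\noindent\emph{Part (i).} Let $R\ge A$ and $W=B(0,R+1)$. Assumption \ref{ass} holds with $F=G$, $\varphi(\zeta)=\frac12|\zeta-\data|^2$ and $\Lambda=R^{\gamma_2}$, where $\gamma_2\ge1$. By \eqref{eq:PI} and \eqref{eq:fernique},
\[
\delta+\mu(|q|>R)\le3Ae^{-R/(4A)}.
\]
Let $|f|\le1$ with $\int f\,d\mu=0$, and take $u$ from Theorem \ref{thm:compare}. Let $\chi$ be a smooth radial cutoff with $|D\chi|\le4$, equal to $1$ for $|q|\le R$ and to $0$ for $|q|\ge R+\frac12$. Then $\|f\|_2^2\le2\|f-\chi u\|_2^2+2\Var_\mu(\chi u)$. Applying \eqref{eq:PI} to $\chi u$ and using \eqref{eq:compare}, we find
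\[
\|f\|_2^2\le\Lambda^{a'}\Big(\cE(f)+\frac{h^2}{\sigma^2}\|f\|_2^2+e^{-R/(4A)}\Big)
\]
for an absolute $a'\ge\max\{a,1\}$. If $h\le\Lambda^{-a'}\sigma$, the middle term can be absorbed. With $\tau=2\Lambda^{a'}$ we get
\begin{equation}\label{eq:WPI}
\|f\|_2^2\le\tau\,\cE(f)+s,\qquad s=\tau e^{-R/(4A)}.
\end{equation}
Take $R=(A\log(M/\eps))^{\gamma_3}$, with $\gamma_3$ so large that $s\le(\eps/M)^2$.

The functions $f_n=M^{-1}\big(P^n(d\nu/d\mu)-1\big)$ have mean zero and satisfy $|f_n|\le1$. Since $0\le P\le I$, \eqref{eq:WPI} gives
\[
\|f_{n+1}\|_2^2\le\|f_n\|_2^2-\cE(f_n)\le(1-1/\tau)\|f_n\|_2^2+s/\tau .
\]
Thus $\|f_n\|_2^2\le e^{-n/\tau}+s\le2(\eps/M)^2$ for $n\ge2\tau\log(M/\eps)$. As $\tv{\nu P^n-\mu}\le\frac M2\|f_n\|_2$, this proves (i).

\smallskip\noindent\emph{Part (ii).} Let $\sigma_j=2^j\sigma$ for $0\le j\le J$, where $\sigma_J\in(\frac12,1]$. Let $U_j$ and $\mu^{(j)}$ be the corresponding potentials and posteriors. Put $\mu^{(J+1)}=\mu_0$ and $\eps_j=2^{-j-2}\eps$. The normalizing constants increase with $j$, and $U_j=4U_{j+1}$ for $j<J$. Hence
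\[
\frac{d\mu^{(j+1)}}{d\mu^{(j)}}\le e^{3U_{j+1}}\quad(j<J),\qquad \frac{d\mu_0}{d\mu^{(J)}}\le e^{2|G-\data|^2}.
\]
Condition $\mu^{(j+1)}$ on $\{U_{j+1}\le A\log(A/\eps_j)\}$ if $j<J$, and on $\{|q|^2\le4A\log(2/\eps_J)\}$ if $j=J$. By \eqref{eq:PI}, \eqref{eq:fernique} and \eqref{eq:resid}, the conditioned measure is within $\eps_j$ of $\mu^{(j+1)}$. It is $M_j$-warm for $\mu^{(j)}$, with $\log M_j\le(A\log(1/\eps_j))^{\gamma_4}$.

At level $j$, run the chain with the largest $h$ and the smallest $n$ allowed by (i) for $M_j$ and $\eps_j$. Markov kernels contract total variation, so the final error is at most $\sum_j2\eps_j\le\eps$. The cost is at most
\[
\sum_{j\ge0}2^{-j}\sigma^{-1}\big(A\log(1/\eps_j)\big)^{\gamma_5}\le\sigma^{-1}\big(A\log(1/\eps)\big)^{\gamma_6}.
\]
Enlarging $\gamma$ completes the proof.
\end{proof}

\begin{Rmk}
The hypotheses allow strongly curved manifolds, with $A$ independent of $\sigma$. For example, put $\alpha=(\lambda_i^{-1/2}\langle q,e_i\rangle)_{i\le m}$ and $x=\Pi^mq$. Let $G(q)=\alpha+\psi(x)$, where $\psi$ is any bounded $C^3$ map with bounded derivatives, and fix $\data$. Then \eqref{eq:growth} holds with $p=0$. Under $\mu$, the law of $x$ has a density with respect to its prior which is bounded above and below uniformly in $\sigma$. Moreover
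\[
\alpha=\frac{\data-\psi(x)}{1+\sigma^2}+\frac{\sigma}{\sqrt{1+\sigma^2}}\,\zeta ,
\]
with $\zeta$ standard Gaussian and independent of $x$. Both parts of \eqref{eq:PI} follow, uniformly in $\sigma\le1$, from this representation and the Gaussian Poincar\'e inequality.
\end{Rmk}

\section{Application to the Estimation of Divergence Free Flows from Point Observations}\label{sec:AD}

Consider the problem, studied in \cite{BGK,GM}, of recovering a divergence free field $q$ on $\TT^2$ from the solution of
\[
\partial_t\theta+q\cdot\nabla\theta=\kappa\Delta\theta,\qquad \theta(0)=\theta_0\in C(\TT^2).
\]
In this equation the dot and the derivatives have their usual meaning on $\TT^2$. Let $\HH$ be the space of divergence free fields in $H^s(\TT^2)$, with $s>1$, and let $\cC$ be any symmetric, strictly positive, trace class operator on $\HH$. Let $\mathcal O:C([0,t^*]\times\TT^2)\to\RR^m$ be bounded and linear. This includes the point observations $\mathcal O(\theta)=(\theta(t_j,x_j))_{j\le m}$. For those, \cite{GM} obtains only local bounds on $D^2U$, which do not suffice for the mixing theorem proved there.

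\begin{Cor}
The map $G(q)=\mathcal O(\theta(q))$ is real analytic on $\HH$. Unless it is constant, all the conclusions of Theorem \ref{thm:main} hold for it.
\end{Cor}

\begin{proof}
Since $q$ is divergence free, Duhamel's formula reads $\theta=e^{\kappa t\Delta}\theta_0+\mathcal L_q\theta$, where
\[
(\mathcal L_q\theta)(t)=-\int_0^t\dv e^{\kappa(t-r)\Delta}\big(q\,\theta(r)\big)\,dr .
\]
For $t\le t^*$, the operator $\dv e^{\kappa t\Delta}$ has norm at most $Ct^{-1/2}$ with respect to the supremum norm. Also $\|q\|_{L^\infty}\le C|q|$, because $s>1$. Iterating the time integral gives
\[
\|\mathcal L_{q_1}\cdots\mathcal L_{q_n}\|\le\frac{C^n\,|q_1|\cdots|q_n|}{\Gamma(1+n/2)}
\]
in the operator norm on $C([0,t^*]\times\TT^2)$. The map $q\mapsto\mathcal L_q$ is linear, so $\theta(q)=\sum_{n\ge0}\mathcal L_q^n\,e^{\kappa t\Delta}\theta_0$ is a power series which converges on all of $\HH$. Now apply Lemma \ref{lem:analytic}.
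\end{proof}

\section{Outlook}\label{sec:outlook}

Several limitations of these results point to further questions. Our bounds start from a warm measure or, in Theorem \ref{thm:explicit}(ii), from the prior. They do not assert geometric ergodicity from every initial point, which \cite{GM,BE} prove for the exact chain under global hypotheses. They also give no information on transitions between components of $\cS$.

Our lower bound for HMC is restricted to $h\le c\sigma$. For $h\gg\sigma$ one expects the integrator to be unstable in the normal directions, but we have not proved a lower bound in that range. The upper bound uses a randomized number of steps, and the case of a fixed number remains open.

Finally, Theorem \ref{thm:main} discards a null set of ground truths, for which the posterior may concentrate near singular points of the level set. In addition, the constants deteriorate with the number of observations and with the smallest eigenvalue of $DG\,\cC\,DG^*$. It would be of interest to find a version of Proposition \ref{prop:divcurl} which is uniform in these degenerations.

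\end{document}
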